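\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{A short proof of Kolpakov's bounds on primary repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolpakov proved that in a word of length~$n$ the primary runs of period at
least~$\lambda$, together with the runs they generate, have total exponent
$O(n/\lambda)$, and that $O(\log(n/\lambda))$ of these primary runs contain
any given position. We give a short self-contained proof, which needs neither
the periodicity lemma nor an analysis of the relative positions of squares.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout the paper $w=w[1]w[2]\ldots w[n]$ is a word of length $|w|=n$ over
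any alphabet. Its {\it factors} are the fragments $w[i..j]=w[i]\ldots w[j]$.
We write $u=v$ if two factors spell the same word, and $u\equiv v$ if they also
occupy the same positions. A word~$v$ has {\it period} $p\ge 1$ if $v[x]=v[x+p]$
whenever both sides are defined. Its least period is denoted by $p(v)$, and its
{\it exponent} is $e(v)=|v|/p(v)$. A factor~$r$ with $e(r)\ge 2$ is a
{\it repetition}. It is a {\it maximal repetition}, or {\it run}, if no longer
factor containing~$r$ has period $p(r)$. The period of a run always means its
least period.

Kolpakov and Kucherov~\cite{KK} showed that the number of runs in~$w$, and even
the sum of their exponents, is $O(n)$. Rytter~\cite{Rytter} and Crochemore and
Ilie~\cite{CI} obtained explicit constants by grouping together nearby runs of
similar periods. Bannai et al.~\cite{Runs} later used Lyndon words to bound the
two quantities by $n$ and $3n$.

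Runs of large period need not be rare. For example, $(01)^m(10)^m$ has the
runs $(1(01)^s)^2$ for $0\le s<m$, and all of them pass through its middle.
They arise from the junction of the two runs $(01)^m$ and $(10)^m$.
Continuing~\cite{GKP}, Kolpakov~\cite{Kol} called runs of this origin secondary
and the others primary (the exact definition is in Section~\ref{secprim}).
He proved three bounds for the primary runs of period at least~$\lambda$.
Their number is $O(n/\lambda)$. The sum of their exponents is $O(n/\lambda)$,
even if the runs they generate are included. Finally, $O(\log(n/\lambda))$ of
them contain any one position. His proof rests on a lemma which forbids three
primary runs to be close in both position and period. That lemma is proved by
going through twelve subcases for the placement of three squares, and it is
followed by a weighted count of points in the plane.

The closest later work we know is that of Charalampopoulos et al.~\cite{Pyr},
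which builds on Amir et al.~\cite{Dyn}. There the runs arising at a junction
form the layers of a ``pyramid'', and it is remarked that only $O(n/\lambda)$
runs of period at least~$\lambda$ are not regular layers. Regular layers are
secondary, so this gives another proof of the first of the three bounds. It
comes from the analysis of an algorithm, together with an explicit description
of all layers which, as in~\cite{Kol}, uses the periodicity lemma and residues
modulo the short period.

In this paper we prove all three bounds, with Kolpakov's definitions and with
constants no worse than his. We keep his plan of excluding three close primary
runs, but we view a run as a pair of equal ``arms'' and never choose squares to
compare. Three close runs give rise to two runs $A$, $B$ of short period. Only
one shift aligns the left ends of $A$ and~$B$, and only one aligns their right
ends. Hence one of the three runs has one arm in~$A$ and the other in~$B$, and
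a comparison of lengths finishes the argument. It then remains to count
intervals which cover no position three times.

The grouping of periods in ranges of ratio $3/2$ and the use of the difference
of two close periods are taken from~\cite{CI}. Following a periodic fragment to
its ends inside two equal factors is a standard device; see, for
example,~\cite{KPPK}. No result of the cited papers is assumed below.

\section{Auxiliary definitions and results}

We need only the following elementary facts.

\begin{proposition}\label{overlap}
Distinct runs of the same period~$q$ share fewer than $q$ positions.
\end{proposition}

\begin{proof}
Otherwise any two positions $x$, $x+q$ of their union lie together in one of
the runs. So the union has period~$q$, contrary to maximality.
\end{proof}

\begin{proposition}\label{distance}
Distinct occurrences of a word~$z$ start at least $p(z)$ positions apart.
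\end{proposition}

\begin{proof}
The distance between their starting positions is a period of~$z$.
\end{proof}

\begin{proposition}\label{inherit}
If $z$ is a factor of a word~$v$ and $|z|\ge 2p(v)$, then $p(z)=p(v)$.
\end{proposition}

\begin{proof}
If $z$ had a period $d<p(v)$, then $v[x]=v[x+d]$ would hold for $p(v)$
consecutive values of~$x$, and hence, by periodicity, throughout~$v$.
\end{proof}

Let $r\equiv w[i..j]$ be a run of period~$p$. Its {\it left arm} is $w[i..j-p]$
and its {\it right arm} is $w[i+p..j]$. The arms are equal words of length at
least~$p$, and together they cover~$r$. If $x$ is a position of the left arm,
then $r$ contains $w[x..x+p]$. So Proposition~\ref{overlap} gives

\begin{proposition}\label{arms}
Distinct runs whose left arms share a position have distinct periods.
\end{proposition}

\section{Primary and secondary repetitions}\label{secprim}

We recall the definitions of~\cite{Kol}. Two factors are {\it non-separated} if
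they overlap or are adjacent. Two runs of period~$q$ are {\it cognate} if both
are factors of a power of one word of length~$q$. Let $A\equiv w[a..a']$ and
$B\equiv w[b..b']$, where $a<b$, be non-separated cognate runs of period~$q$.
They {\it generate} a run $r\equiv w[i..j]$ if
$$
p(r)\ge 3q,\qquad a<i\le a',\qquad b\le j<b'.
$$
We then also say that $A$ generates~$r$ {\it from the left}. A run is
{\it secondary} if some pair of runs generates it, and {\it primary} otherwise.

The next lemma is needed only to account for the secondary runs in
Theorem~\ref{thexp}. Its assertions are deduced in~\cite{Kol} from a complete
description of the generated runs. We prove them directly.

\begin{lemma}\label{generated}
Every secondary run has exponent less than $7/3$. A run~$A$ generates at most
$e(A)-2$ runs from the left, and if it generates any, then it is primary.
\end{lemma}

\begin{proof}
Let $A$ and $B$ generate~$r$, in the above notation, and put $p=p(r)$. Call a
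position~$y$ a {\it break} if $i\le y\le j-q$ and $w[y]\ne w[y+q]$. For a
break~$y$, neither $A$ nor~$B$ contains both $y$ and $y+q$, so
\begin{equation}\label{breaks}
a'-q+1\le y\le b-1\le a'.
\end{equation}
Since $q<p(r)$, a break exists; let $x$ be the first one. By~(\ref{breaks}),
$x-p$ and $x+p$ are not breaks. As $r$ has period~$p$, they must be out of
range:
$$
x-p<i,\qquad x+p>j-q.
$$
Hence $|r|<2p+q\le 7p/3$, which is the first assertion.

Combining the same two inequalities with $j\ge i+2p-1$, we get
\begin{equation}\label{anchor}
j-p\ge x,\qquad i\le x+q-p\le x-2q.
\end{equation}
Thus the left arm of~$r$ contains $z\equiv w[x-2q..x]$. By (\ref{breaks})
and~(\ref{anchor}) we have $i\le a'-q+1\le x$, and the position $a'-q+1$ is a
break because $A$ is maximal. So $x=a'-q+1$. Therefore $z$ is a factor of~$A$
which does not depend on $r$ or~$B$, and $p(z)=q$ by
Proposition~\ref{inherit}. Moreover, (\ref{anchor}) gives $a<i\le a'+1-p$,
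that is, $p<|A|$.

Every run~$r$ generated by~$A$ from the left thus has $z$ in its left arm, and
yields a copy of~$z$ shifted by $p(r)$. By Propositions \ref{arms}
and~\ref{distance}, the periods of these runs differ pairwise by at least~$q$.
They lie between $3q$ and $|A|$, so there are at most $|A|/q-2=e(A)-2$ of them.
If there is at least one, then $e(A)\ge 3$, and $A$ is primary by the first
assertion.
\end{proof}

\section{Main results}

All three bounds come from the following lemma.

\begin{lemma}\label{three}
Let $r_1,r_2,r_3$ be runs of periods $p_1<p_2<p_3\le 3p_1/2$ whose left arms
have at least $p_3-p_1$ positions in common. Then $r_1$ is generated by two
runs of period at most $(p_3-p_1)/2$. In particular, $r_1$ is secondary.
\end{lemma}

\begin{proof}
Let $z$ be a factor of length $p_3-p_1$ lying in all three left arms, and put
$q=p(z)$. The right arm of $r_t$ contains a copy $z_t$ of~$z$, shifted
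by~$p_t$. By Proposition~\ref{distance},
$$
p_2-p_1\ge q,\qquad p_3-p_2\ge q.
$$
Hence $|z|\ge 2q$ and $p_1\ge 2|z|>3q$, and $z_2$ shares at least $q$ positions
with each of $z_1$ and~$z_3$. So $z$ extends to a run $A\equiv w[a..a']$ of
period~$q$, and by Proposition~\ref{overlap} the three copies extend to one and
the same run $B\equiv w[b..b']$ of period~$q$. Both runs contain the word~$z$,
so they are cognate. Put $\alpha=b-a$ and $\beta=b'-a'$. We claim:
\begin{itemize}
\item[$(*)$] If $p_t\notin\{\alpha,\beta\}$, then the left arm of $r_t$ lies
in~$A$ and its right arm lies in~$B$.
\end{itemize}
Indeed, extend $z$ inside the left arm, and $z_t$ inside the right arm, as far
as the period~$q$ persists. The arms are equal words, so the second extension
is the first one shifted by~$p_t$. If the extensions do not reach the left ends
of the arms, then they start at $a$ and~$b$, and $p_t=\alpha$. If they do not
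reach the right ends, then they end at $a'$ and~$b'$, and $p_t=\beta$. This
proves~$(*)$.

Take the largest $t\in\{1,2,3\}$ with $p_t\notin\{\alpha,\beta\}$. The arms of
$r_t$ cover $r_t$, so by~$(*)$ the runs $A$ and $B$ are non-separated. They are
distinct, because $q<p_t$ is not a period of~$r_t$. Hence they share
$\delta<q$ positions. Also $a<b$, since otherwise $B$ would cover the positions
of~$z$. Thus $|A|=\alpha+\delta$ and $|B|=\beta+\delta$. The arms of $r_t$ have
length at least~$p_t$, so
$$
p_t\le\min(|A|,|B|)<\min(\alpha,\beta)+q.
$$
It follows that $p_1<\min(\alpha,\beta)$: if $t>1$ then $p_1\le p_t-q$, and if
$t=1$ then $\{\alpha,\beta\}=\{p_2,p_3\}$. So $(*)$ applies to
$r_1\equiv w[i..j]$ and gives
$$
a<b-p_1\le i\le a',\qquad b\le j\le a'+p_1<b'.
$$
As $p_1>3q$, the runs $A$ and $B$ generate~$r_1$.
\end{proof}

Fix an integer $\lambda$ with $1\le\lambda\le n$, and let $Rp_\lambda(w)$ be
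the set of primary runs of period at least~$\lambda$. Put $P_s=(3/2)^s\lambda$
for $s\ge 0$, and split $Rp_\lambda(w)$ into the {\it classes}
$$
K_s=\{r\in Rp_\lambda(w):\ P_s\le p(r)<P_{s+1}\}.
$$
The {\it core} of a run~$r$ is its left arm without the first
$\lfloor p(r)/2\rfloor$ positions. The length of the core is at least
$(e(r)-3/2)\,p(r)$.

\begin{corollary}\label{cores}
No position lies in the cores of three runs of the same class.
\end{corollary}

\begin{proof}
Suppose that $x$ does. By Proposition~\ref{arms} the three periods are
distinct, say $p_1<p_2<p_3<3p_1/2$. All three left arms contain
$w[x-\lfloor p_1/2\rfloor..x]$, whose length exceeds $p_1/2>p_3-p_1$. By
Lemma~\ref{three} one of the runs is secondary, a contradiction.
\end{proof}

So the cores of the runs in one class have total length at most $2n$, and
therefore
\begin{equation}\label{sum}
\sum_{r\in Rp_\lambda(w)}\Bigl(e(r)-\frac32\Bigr)
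\le\sum_{s\ge 0}\frac{2n}{P_s}=\frac{6n}{\lambda}.
\end{equation}
Each term on the left is at least $1/2$, and we obtain

\begin{theorem}\label{thnum}
$|Rp_\lambda(w)|\le 12n/\lambda$.
\end{theorem}

Next, write $Rs_\lambda(w)$ for the set of secondary runs generated by members
of $Rp_\lambda(w)$. Let $exp_\lambda(w)$ and $exs_\lambda(w)$ be the sums of
the exponents of the runs in $Rp_\lambda(w)$ and in $Rs_\lambda(w)$,
respectively.

\begin{theorem}\label{thexp}
$exp_\lambda(w)+exs_\lambda(w)\le 24n/\lambda$.
\end{theorem}

\begin{proof}
As in~\cite{Kol}, charge each run of $Rs_\lambda(w)$ to a run
$A\in Rp_\lambda(w)$ which generates it from the left. By
Lemma~\ref{generated}, the exponents of~$A$ and of the runs charged to it add
up to at most $e(A)+3(e(A)-2)=4(e(A)-3/2)$. Now sum over~$A$ and
apply~(\ref{sum}).
\end{proof}

Finally, let $clp_\lambda(w)$ be the largest number of runs of $Rp_\lambda(w)$
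which have a position in common.

\begin{theorem}\label{thpos}
$clp_\lambda(w)\le 14\log_{3/2}(n/\lambda)$.
\end{theorem}

\begin{proof}
Suppose that $N$ runs of the class $K_s$ contain a position~$x$. Such a run, of
period~$p$, has a factor $w[y..y+2p-1]$ containing~$x$. Its core includes the
positions $y+\lfloor p/2\rfloor,\ldots,y+p-1$, of which there are at least
$P_s/2$. Since $x-2p<y\le x$ and $p<3P_s/2$, these positions lie strictly
between $x-9P_s/4$ and $x+3P_s/2-1$. This range holds fewer than $15P_s/4$
integers, so Corollary~\ref{cores} gives $NP_s/2<2\cdot 15P_s/4$, that is,
$N\le 14$.

If $K_s$ is nonempty, then $P_s\le n/2$ and hence $P_{s+1}\le n$. So at most
$\log_{3/2}(n/\lambda)$ classes are nonempty.
\end{proof}

\section{Conclusion}

By Lemma~\ref{generated}, every secondary run is generated from the left by a
primary one. So for $\lambda=1$ the proof of Theorem~\ref{thexp} accounts for
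all runs, and reproves the theorem of~\cite{KK} that the sum of their exponents
is linear.

Kolpakov~\cite{Kol} conjectured that his three bounds survive if the condition
$p(r)\ge 3q$ in the definition of generation is replaced by $p(r)\ge kq$, for
any fixed $k\ge 3$. This follows from our proof on taking
$P_s=(1+1/k)^s\lambda$. For three runs of one class, the generating runs given
by Lemma~\ref{three} then have period $q\le(p_3-p_1)/2<p_1/k$, so
Corollary~\ref{cores} holds for the new notion of a primary run.
Lemma~\ref{generated} remains true, because a run generated in the new sense is
also generated in the old one. Since now $\sum_s 1/P_s=(k+1)/\lambda$, the
bounds in Theorems \ref{thnum}, \ref{thexp} and~\ref{thpos} become,
respectively,
$$
\frac{4(k+1)n}{\lambda},\qquad \frac{8(k+1)n}{\lambda},\qquad
14\log_{1+1/k}\frac{n}{\lambda}.
$$

\end{document}
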